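\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Thm}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rk}[Lemma]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Eps}{\varepsilon}
\newcommand{\NK}{\nabla_K}
\newcommand{\Lip}{\mathrm{Lip}_K}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\Angle}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
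\renewcommand{\Im}{\operatorname{Im}}

\title{Analytic Continuation and the Exact Radius of Convergence of
Dirichlet--Neumann Operators under Periodic and Quasiperiodic Boundary
Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet--Neumann Operator (DNO) of the water wave problem is often
computed from its Taylor series in the amplitude $\Eps$ of the surface
$y=\Eps f$. Nicholls, Wilkening, and Zhao proved that, for quasiperiodic
$f$, this series converges when $\Eps$ is sufficiently small. We show that
for a fluid of depth $h\le\infty$, in any dimension, its radius of
convergence is exactly
$\min\{1/\Norm{\nabla f}{\infty},\,h/\Norm{f}{\infty}\}$. In deep water the
DNO is holomorphic in the whole $\Eps$--plane minus two slits on the
imaginary axis, and it cannot be continued across them. The results hold in
Sobolev spaces of real order, need half a derivative less on $f$ than the
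earlier theorem, and use no Diophantine condition. The radius and the domain
appear to be new for periodic surfaces as well. As an application we
rearrange the Taylor series into one which converges for surfaces of any
steepness, with an explicit error bound.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The Dirichlet--Neumann Operator (DNO), $G(g)$, sends the values of a
harmonic function on a surface $y=g(x)$ to its normal derivative there.
Since the work of Craig \& Sulem \cite{CS93}, a standard way to simulate
water waves has been to write $g=\Eps f$ and to truncate the series
\begin{equation}
\label{Eqn:Series}
G(\Eps f)=\sum_{j=0}^\infty G_j(f)\,\Eps^j .
\end{equation}
To use such a method with confidence one must know for which $\Eps$ the
series converges, and how to recover the DNO when it does not. Both
questions ask where the singularities lie in the complex $\Eps$--plane.

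For periodic or decaying surfaces there is an extensive theory. Convergence
for small deformations goes back to Coifman \& Meyer \cite{CM85} in two
dimensions, and to Craig, Schanz, \& Sulem \cite{CSS97} and Craig \&
Nicholls \cite{CN00} in higher dimensions. Nicholls \& Reitich gave a proof
by flattening the domain \cite{NR01} and, following work of Bruno \& Reitich
on gratings \cite{BR92}, continued the DNO to a neighborhood of the
admissible real amplitudes \cite{NR03}. Refinements and variants are due to
Hu \& Nicholls \cite{HN05,HN10}, Lannes \cite{Lannes13}, and Berti, Maspero,
\& Ventura \cite{BMV22}. For nearly spherical domains, Baldi, Julin, \&
La~Manna \cite{BJL26} recently obtained tame estimates which lose only one
derivative of the surface, on a small ball whose radius does not depend on
the Sobolev index. In all of the results known to us, the size of the
complex neighborhood is set by constants from elliptic or singular integral
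estimates, and the singularities are not located.

Much less is known for quasiperiodic surfaces. These are described by
functions on a torus $\T^d$, where Laplace's equation becomes degenerate
elliptic. Nicholls, Wilkening, \& Zhao \cite{NWZ24} proved that if $s>d/2$
is an integer and $f\in H^{s+3/2}(\T^d)$, then \eqref{Eqn:Series} converges
as a series of operators from $H^{s+1}$ to $H^s$ provided that
$C_0|\Eps|\Norm{f}{H^{s+3/2}}<1$, for an unspecified constant $C_0$. They
anticipated that the smallness assumption could be removed for real $\Eps$.
Ifrim, Wilkening, \& Zhao \cite{IWZ26} have since proved local
well--posedness for quasiperiodic gravity waves in two dimensions, using
conformal variables in which the DNO reduces to a Fourier multiplier.

In this paper we locate the singularities. Let $L$ be the maximal slope of
$f$, let $h\le\infty$ be the depth, and suppose that $f\in H^{s+1}(\T^d)$
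for some real $s>d/2$. We prove (Theorem~\ref{Thm:Amplitude}) that
$G(\Eps f):H^{s+1}\to H^s$ is holomorphic on
\begin{equation}
\label{Eqn:Df}
\cD_f:=\Big\{\Eps\in\C\ \Big|\ \min_{\T^d}\,(h+f\Re\Eps)>0\Big\}
\setminus\{it\ |\ t\in\R,\ |t|L\ge1\},
\end{equation}
and (Theorem~\ref{Thm:Radius}) that every point of the two slits, and every
real boundary point of $\cD_f$, is singular. The radius of convergence of
\eqref{Eqn:Series} is therefore \emph{exactly}
\begin{equation}
\label{Eqn:Radius}
R_f:=\min\Big\{\frac1L,\ \frac{h}{\Norm{f}{\infty}}\Big\}.
\end{equation}
In deep water the series converges when the steepest inclination of the
surface is below $45^\circ$, and diverges when it is above. The holomorphy
is a special case of a theorem on an explicit open set of complex surfaces,
with tame estimates (Theorem~\ref{Thm:Sobolev}). In the energy norm
Lipschitz regularity suffices, and in deep water $G_j(f)$ has norm at most
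$L^j$. Finally, a rearrangement of \eqref{Eqn:Series} converges on all of
$\cD_f$. For a deep--water surface of maximal inclination $\vartheta$ it
converges like a geometric series of ratio $\tan(\vartheta/2)$
(Theorem~\ref{Thm:Sum}).

The slits can be anticipated as follows. In deep water the substitution
$y=\Eps y'$ turns the Dirichlet integral into
$\Eps\int|\nabla_x\varphi|^2+\Eps^{-1}\int|\partial_{y'}\varphi|^2$ over the
fixed domain $y'<f$, and this is coercive whenever $\Re\Eps>0$. The
substitution $y=y'+\Eps f$ gives instead a form which is coercive whenever
$L|\Im\Eps|<1$. We unify the two by letting the flattening map be any
complex Lipschitz function, and by computing exactly when the resulting form
is coercive. Several of our tools are borrowed. Complex changes of variables
are familiar from complex scaling and from \cite{BR92}. The passage from
coercivity in a half--plane to an integral representation is modeled on the
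Bergman--Milton theory of composites, as developed by Golden \& Papanicolaou
\cite{GP83}. Smoothing the flattening map to gain half a derivative is a
standard device \cite{Lannes13,ABZ14,BJL26}, our anisotropic spaces are
those of \cite{IWZ26}, and conformal rearrangement of perturbation series
was advocated by Bruno \& Reitich \cite{BR94}.

We describe the setting in \S~\ref{Sec:WWP} and define the DNO in
\S~\ref{Sec:DNO}. Analyticity is proved in \S~\ref{Sec:Anal}, first for
Lipschitz surfaces (\S\S~\ref{Sec:COV}--\ref{Sec:Lip}) and then in Sobolev
spaces (\S\S~\ref{Sec:Spaces}--\ref{Sec:AnalDNO}). The singularities are
found in \S~\ref{Sec:Sing}. In \S~\ref{Sec:Sum} we sum the series and
revisit the test cases of \cite{NWZ24}. Appendix~\ref{Sec:App} contains the
proof of the elliptic estimate.

\section{The Water Wave Problem}
\label{Sec:WWP}

An ideal fluid fills the region $-h<y<g(x)$, where $x\in\R^n$, $n\ge1$, and
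$0<h\le\infty$. Its velocity potential $\varphi$ is harmonic, and
$\partial_y\varphi$ vanishes at the bottom. The motion can be written in
terms of $g$ and $\xi=\varphi|_{y=g}$ alone \cite{CS93} once one knows
\begin{equation}
\label{Eqn:Classical}
G(g)\xi=\big(\partial_y\varphi-\nabla_xg\cdot\nabla_x\varphi\big)\big|_{y=g}.
\end{equation}

\subsection{Quasiperiodic Functions}

Fix a nonzero matrix $K\in\R^{d\times n}$. As in \cite{NWZ24}, a
quasiperiodic function is one of the form $x\mapsto g(Kx)$, with $g$ defined
on $\T^d=(\R/2\pi\Z)^d$. We work only with the functions on $\T^d$, whose
variable is $\alpha$, so that $\nabla_x$ becomes $\NK:=K^T\nabla_\alpha$. We
make no assumption on the rank or arithmetic of $K$. In particular $K=I$ is
the periodic case.

The torus has measure one, $\Angle{\xi,\zeta}=\int\xi\bar\zeta$, and the dot
product of complex vectors is bilinear. For $p\in\Z^d$ put $k_p:=K^Tp$ and
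$\Angle{p}:=(1+|p|^2)^{1/2}$. The space $H^{s,r}$ has norm
\[
\Norm{\xi}{s,r}^2:=\sum_{p\in\Z^d}\Angle{p}^{2s}\Angle{k_p}^{2r}|\hat\xi_p|^2 .
\]
Thus $H^{s,0}=H^s$, with norm $\Norm{\cdot}{s}$, and
$H^{s+r}\subset H^{s,r}$ for $r\ge0$. We write $\Lip$ for the Banach space
of continuous $g:\T^d\to\C$ with $\NK g\in L^\infty$. By mollification, its
elements satisfy
\begin{equation}
\label{Eqn:Lip}
|g(\alpha+Kx)-g(\alpha)|\le\Norm{\NK g}{\infty}|x| .
\end{equation}
If $s>d/2$ then $H^{s,1}$ embeds continuously in $\Lip$.

\section{The Dirichlet--Neumann Operator}
\label{Sec:DNO}

Let $g\in\Lip$ be real with $\min g>-h$, and set
$S_g:=\{(\alpha,y)\ |\ -h<y<g(\alpha)\}$. From now on $\nabla$ denotes $\NK$
together with the vertical derivative. Let $V(S_g)$ consist of the functions
which are square integrable on bounded subsets of $S_g$ and have
$\nabla\varphi\in L^2(S_g)$. They are absolutely continuous on almost every
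vertical line, so they have a trace in $L^2(\T^d)$ at $y=g$. Those with zero
trace form a Hilbert space $V_0(S_g)$ with norm $\Norm{\nabla\varphi}{L^2}$.

For $g=0$ we write $S$, $V$, $V_0$, and call the vertical variable $z$. Let
$G_0$ and $E$ be the Fourier multipliers with symbols
\[
|k_p|\tanh(h|k_p|)
\qquad\text{and}\qquad
\frac{\cosh((z+h)|k_p|)}{\cosh(h|k_p|)},
\]
read as $|k_p|$ and $e^{z|k_p|}$ if $h=\infty$. Put
$|\xi|_*:=\Angle{G_0\xi,\xi}^{1/2}$. Minimizing the energy of each Fourier
mode gives
\begin{equation}
\label{Eqn:Trace}
|u(\cdot,0)|_*\le\Norm{\nabla u}{L^2}\quad(u\in V),
\qquad
\Norm{\nabla E\xi}{L^2}=|\xi|_* .
\end{equation}
Since $|\xi|_*+\Norm{\xi}{0}$ is equivalent to $\Norm{\xi}{0,1/2}$, the
space of traces is $H^{0,1/2}$.

\begin{Def}
\label{Def:DNO}
For $\xi\in H^{0,1/2}$, let $\varphi\in V(S_g)$ have trace $\xi$ and satisfy
$\int_{S_g}\nabla\varphi\cdot\nabla\bar\psi=0$ for all $\psi\in V_0(S_g)$.
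Then $G(g)\xi\in H^{0,-1/2}$ is defined by
\[
\Angle{G(g)\xi,\psi|_{y=g}}=\int_{S_g}\nabla\varphi\cdot\nabla\bar\psi,
\qquad\psi\in V(S_g).
\]
\end{Def}

We will see in \S~\ref{Sec:COV} that $\varphi$ exists and is unique. By
Green's formula this is the weak form of \eqref{Eqn:Classical}, and
$G(0)=G_0$. It is the operator of \cite{NWZ24}, because the transparent
boundary condition used there is what results from solving for $\varphi$,
mode by mode, below a horizontal plane.

\section{Analyticity of the Dirichlet--Neumann Operator}
\label{Sec:Anal}

We do not estimate the terms of \eqref{Eqn:Series} one at a time. We define
$G(g)$ directly for complex $g$, using a change of variables adapted to $g$,
and then prove that the result is locally bounded in Sobolev spaces.

\subsection{Change of Variables}
\label{Sec:COV}

\begin{Def}
A \emph{flattening} of $g\in\Lip$ is a continuous function
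$\rho:\bar S\to\C$ such that $\nabla\rho\in L^\infty$, $\rho(\cdot,0)=g$,
and $\rho(\alpha,z)=z$ for $z\le-a$, for some finite $a\in(0,h]$. Put
$P:=\NK\rho$ and $J:=\partial_z\rho$. Where $\Re J>0$ we have
\[
P=J\beta+ib,\qquad
\beta:=\frac{\Re P}{\Re J}\in\R^n,\qquad b:=\Im P-\beta\Im J\in\R^n .
\]
For $c>0$ we call $\rho$ \emph{$c$--admissible} if, almost everywhere,
\[
\Re J\ge c,\qquad|b|\le1-c,\qquad|\nabla\rho|\le1/c ,
\]
and \emph{admissible} if this holds for some $c$.
\end{Def}

Admissibility is stable: there is $\eta(c)>0$ such that if $\rho$ is
$c$--admissible, then every flattening $\rho'$ (of any surface) with
$\Norm{\nabla(\rho'-\rho)}{\infty}\le\eta(c)$ is $(c/2)$--admissible. The
substitution $y=\rho(\alpha,z)$ leads to the complex symmetric matrix
\[
A:=\begin{pmatrix}JI&-P\\-P^T&(1+P\cdot P)/J\end{pmatrix}.
\]
The following identity is the basis of the paper.

\begin{Lemma}
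\label{Lemma:Coercive}
If $\Re J>0$ then, for all $Z=(Z',Z_z)\in\C^n\times\C$,
\[
\Re(AZ\cdot\bar Z)
=(\Re J)\Big\{|Z'-\beta Z_z|^2+\frac{1-|b|^2}{|J|^2}|Z_z|^2\Big\}.
\]
In particular, if $\rho$ is $c$--admissible then
$\Re(AZ\cdot\bar Z)\ge\lambda|Z|^2$ and $|A|\le1/\lambda$, where $\lambda>0$
depends only on $c$.
\end{Lemma}
\begin{proof}
As $A$ is symmetric, $\Re(AZ\cdot\bar Z)=(\Re A)Z\cdot\bar Z$, with the real
part of $A$ taken entrywise. We have $\Re P=\beta\Re J$, and
\[
\frac{1+P\cdot P}{J}=J|\beta|^2+2i\beta\cdot b+\frac{1-|b|^2}{J}
\]
has real part $(\Re J)\{|\beta|^2+(1-|b|^2)/|J|^2\}$. Completing the square
gives the identity.
\end{proof}

Let $\rho$ be admissible and $\xi\in H^{0,1/2}$. By the Lax--Milgram lemma
there is a unique $u\in E\xi+V_0$ with
\begin{equation}
\label{Eqn:Weak}
\int_SA\nabla u\cdot\nabla\bar v=0,\qquad v\in V_0,
\end{equation}
and $\Norm{\nabla u}{L^2}\le C|\xi|_*$. We define
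$G_\rho\in\cL(H^{0,1/2},H^{0,-1/2})$ by
\begin{equation}
\label{Eqn:Grho}
\Angle{G_\rho\xi,v(\cdot,0)}:=\int_SA\nabla u\cdot\nabla\bar v,\qquad v\in V.
\end{equation}
The function $u-E\xi$ is found by inverting an operator on $V_0$ which
depends linearly on $A\in L^\infty$. Hence $\nabla u$ and $G_\rho$ depend
holomorphically on $A$, and so on $\nabla\rho\in L^\infty$.

Every real $g\in\Lip$ with $\min g>-h$ has a real admissible flattening,
namely
\begin{equation}
\label{Eqn:RealFlat}
z+\theta(z)g(\alpha),\qquad\theta(z):=\max\{1+z/a,\,0\},
\end{equation}
where $a\in(0,h]$ is finite and $-a<\min g$. For any real admissible $\rho$,
the map $(\alpha,z)\mapsto(\alpha,\rho)$ takes $S$ onto $S_g$ and is
bi--Lipschitz along each leaf $(x,z)\mapsto(\alpha+Kx,z)$. By Fubini's
theorem the weak gradient $\nabla$ can be computed on almost every leaf, so
the usual chain rule applies. It shows that $u=\varphi(\alpha,\rho)$
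identifies $V(S_g)$ with $V$, and the Dirichlet form with the form in
\eqref{Eqn:Grho}. This justifies Definition~\ref{Def:DNO} and gives
\begin{equation}
\label{Eqn:RealCase}
G_\rho=G(g)\qquad\text{for every real admissible flattening $\rho$ of $g$.}
\end{equation}

\begin{Lemma}
\label{Lemma:Indep}
If $\rho$ and $\rho'$ are admissible flattenings of the same $g\in\Lip$,
then $G_\rho=G_{\rho'}$.
\end{Lemma}
\begin{proof}
For $t\in\C$ let $\rho_t:=\Re\rho+t\Im\rho$, and define $\rho_t'$ likewise.
Both are flattenings of $\Re g+t\Im g$. If $t=i\tau$ with $0\le\tau\le1$,
then $\Re J$ is unchanged and $b$ is replaced by $\tau b$. By stability,
both are admissible for $t$ in a convex neighborhood of the segment $[0,i]$.
There $G_{\rho_t}-G_{\rho_t'}$ is holomorphic in $t$. It vanishes for small
real $t$ by \eqref{Eqn:RealCase}, and hence at $t=i$.
\end{proof}

\subsection{Complex Lipschitz Surfaces}
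\label{Sec:Lip}

Let $\Sigma:=\C\setminus\{it\ |\ t\in\R,\ |t|\ge1\}$. For $g\in\Lip$ let
$Q(g)$ be the closure of the set of chord slopes
\[
\frac{g(\alpha+Kx)-g(\alpha)}{|x|},\qquad\alpha\in\T^d,\quad
x\in\R^n\setminus\{0\},
\]
and define
\[
\cU:=\{g\in\Lip\ |\ Q(g)\subset\Sigma,\ \ \min\Re g>-h\}.
\]
By \eqref{Eqn:Lip}, $Q(g)$ is compact and $\cU$ is open. Like $\Sigma$, the
set $\cU$ is star--shaped about zero. It contains every $g$ with
$\min\Re g>-h$ and $\Norm{\NK\Im g}{\infty}<1$, however steep $\Re g$ may be.

\begin{Lemma}
\label{Lemma:Exist}
Every $g\in\cU$ has an admissible flattening with real part
$z+\theta(z)\Re g$.
\end{Lemma}
\begin{proof}
Write $g=g_1+ig_2$. The open sets $\{|\Im q|<1-1/m+m|\Re q|\}$ increase to
$\Sigma$ as $m\to\infty$, so one of them, with $m\ge2$, contains $Q(g)$.
With $\kappa:=1-1/m$ this gives
\begin{equation}
\label{Eqn:Chord}
|g_2(\alpha+Kx)-g_2(\alpha)|\le\kappa|x|+m|g_1(\alpha+Kx)-g_1(\alpha)| .
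\end{equation}
We extend $g_2$ off the graph of $g_1$ by McShane's formula \cite{McShane34},
\[
\phi_0(\alpha,y):=\inf_{x\in\R^n}
\big\{g_2(\alpha+Kx)+\kappa|x|+m|y-g_1(\alpha+Kx)|\big\}.
\]
This is the infimum of a uniformly equicontinuous family which is bounded
below, so it is continuous. The triangle inequality gives
\[
|\phi_0(\alpha+Kx,y')-\phi_0(\alpha,y)|\le\kappa|x|+m|y'-y| ,
\]
and \eqref{Eqn:Chord} gives $\phi_0(\alpha,g_1(\alpha))=g_2(\alpha)$.

Let $r:=z+\theta g_1$ be the flattening \eqref{Eqn:RealFlat} of $g_1$.
Choose a Lipschitz function $\chi:\R\to[0,1]$ which is $0$ for $y\le-a$ and
$1$ for $y\ge\min g_1$. Put $\phi:=\chi(y)\phi_0$ and
$\rho:=r+i\phi(\alpha,r)$. Then $\rho$ is a flattening of $g$, and
\[
J=(1+i\partial_y\phi)\,\partial_zr,\qquad
P=(1+i\partial_y\phi)\,\NK r+i\NK\phi ,
\]
with the derivatives of $\phi$ evaluated at $(\alpha,r)$. Thus
$\Re J=\partial_zr$ has a positive lower bound, and $b=\NK\phi$ satisfies
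$|b|\le\kappa<1$.
\end{proof}

\begin{Thm}
\label{Thm:Energy}
The DNO extends to a holomorphic map $G:\cU\to\cL(H^{0,1/2},H^{0,-1/2})$.
For all $g\in\cU$ and $\xi,\zeta\in H^{0,1/2}$,
\begin{equation}
\label{Eqn:Positive}
\Re\Angle{G(g)\xi,\xi}\ge0,\qquad
\Angle{G(g)\xi,\bar\zeta}=\Angle{G(g)\zeta,\bar\xi}.
\end{equation}
\end{Thm}
\begin{proof}
Set $G(g):=G_\rho$ for any admissible flattening $\rho$ of $g$. By
Lemmas~\ref{Lemma:Indep} and \ref{Lemma:Exist} this is well defined, and by
\eqref{Eqn:RealCase} it extends the DNO. For $g'$ near $g$, the function
$\rho+\theta(z)(g'-g)$ is an admissible flattening of $g'$ which is affine
in $g'$, so $G$ is holomorphic. The inequality follows from $v=u$ in
\eqref{Eqn:Grho}. For the identity, let $\bar v$ be the solution with trace
$\zeta$ and use $A^T=A$.
\end{proof}

\subsection{Function Spaces}
\label{Sec:Spaces}

Fix real numbers $s>d/2$ and $\sigma\ge0$. We set $\iota:=1$ if $\sigma>s$
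and $\iota:=0$ otherwise. Let $\Lambda$ and $M$ be the Fourier multipliers
with symbols $\Angle{p}$ and $\Angle{k_p}^{1/2}$. For functions on $S$ we use
\[
X^\sigma:=L^2((-h,0);H^\sigma),\qquad Y^\sigma:=L^\infty((-h,0);H^\sigma).
\]

\begin{Lemma}
\label{Lemma:Algebra}
For functions $m,w$ on $\T^d$,
\begin{align}
\Norm{mw}{\sigma}&\le C\big(\Norm{m}{s}\Norm{w}{\sigma}
 +\iota\Norm{m}{\sigma}\Norm{w}{s}\big),\label{Eqn:Prod}\\
\Norm{[M,m]w}{\sigma}&\le C\big(\Norm{Mm}{s}\Norm{w}{\sigma}
 +\iota\Norm{Mm}{\sigma}\Norm{w}{s}\big).\label{Eqn:CommM}
\end{align}
If $\sigma>0$ and $0<\delta<\min\{1,\sigma,s-d/2\}$, then also
\begin{equation}
\label{Eqn:CommL}
\Norm{[\Lambda^\sigma,m]w}{0}\le C\big(\Norm{m}{s}\Norm{w}{\sigma-\delta}
 +\iota\Norm{m}{\sigma}\Norm{w}{s}\big).
\end{equation}
\end{Lemma}
\begin{proof}
In $[\Lambda^\sigma,m]w$ the product $\hat m_p\hat w_q$ carries the factor
$\Angle{p+q}^\sigma-\Angle{q}^\sigma$. We use Young's inequality and the
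bound $\Norm{\hat v}{\ell^1}\le C\Norm{v}{s-\delta}$. Where
$2\Angle{p}\le\Angle{q}$, the modulus of the factor is at most
$C\Angle{p}^\delta\Angle{q}^{\sigma-\delta}$, and we place
$\Angle{p}^\delta\hat m_p$ in $\ell^1$. Elsewhere it is at most
$C\Angle{p}^\sigma$. If $\sigma>s$ we then place $\hat w_q$ in $\ell^1$. If
$\sigma\le s$ we use
$\Angle{p}^\sigma\le C\Angle{p}^s\Angle{q}^{\sigma-s}$ and place
$\Angle{q}^{\sigma-s}\hat w_q$ in $\ell^1$. This proves \eqref{Eqn:CommL},
and \eqref{Eqn:Prod} follows since $\Norm{m}{\infty}\le C\Norm{m}{s}$.
Finally,
$|\Angle{k_p+k_q}^{1/2}-\Angle{k_q}^{1/2}|\le\Angle{k_p}^{1/2}$, so
\eqref{Eqn:CommM} follows from \eqref{Eqn:Prod} applied to the functions
with coefficients $\Angle{k_p}^{1/2}|\hat m_p|$ and $|\hat w_q|$.
\end{proof}

The flattening of Lemma~\ref{Lemma:Exist} is only Lipschitz, so we
regularize it in $\alpha$. Let $\cE g:=\theta(z)e^{zM^2}g$. Computing mode
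by mode we find, for every $\tau\ge0$,
\begin{equation}
\label{Eqn:Ext}
\Norm{\nabla\cE g}{Y^\tau}+\Norm{M\nabla\cE g}{X^\tau}\le C\Norm{g}{\tau,1}.
\end{equation}
Let $\cU^s:=\cU\cap H^{s,1}$, which is open in $H^{s,1}$.

\begin{Lemma}
\label{Lemma:Regular}
Let $g_0\in\cU^s$. There are an $H^{s,1}$--ball $\cB\subset\cU^s$ about
$g_0$, a constant $c>0$, a trigonometric polynomial $g_*$, and a flattening
$\rho_*$ of $g_*$ with finitely many Fourier modes in $\alpha$, such that
\[
\rho[g]:=\rho_*+\cE(g-g_*)
\]
is a $c$--admissible flattening of $g$ for every $g\in\cB$.
\end{Lemma}
\begin{proof}
Let $\rho$ be the flattening of $g_0$ from Lemma~\ref{Lemma:Exist}, and
choose $c$ so that it is $4c$--admissible. Let $F_N\ge0$ be the Fej\'er
kernel of $\T^d$, and let $\rho_N:=F_N*\rho$, with associated vectors
$\beta_N$ and $b_N$. Convolution preserves the bounds on $\Re J$ and
$|\nabla\rho|$. Since $g_0$ and $\NK g_0$ are continuous,
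$\beta=\theta\,\NK\Re g_0/(1+\Re g_0/a)$ is uniformly continuous and
$\beta_N\to\beta$ uniformly. Therefore
\[
(b_N-F_N*b)(\alpha,z)=\int F_N(\gamma)\,\Im J(\alpha-\gamma,z)
\big\{\beta(\alpha-\gamma,z)-\beta_N(\alpha,z)\big\}\,d\gamma
\]
tends to zero in $L^\infty$, and $\rho_N$ is $2c$--admissible for all large
$N$. By \eqref{Eqn:Ext},
$\Norm{\nabla\cE(g-F_N*g_0)}{\infty}\le C\Norm{g-F_N*g_0}{s,1}$, which is
less than $\eta(2c)$ if $N$ is large and $g$ is near $g_0$. Fix such an $N$
and take $\rho_*:=\rho_N$ and $g_*:=F_N*g_0$.
\end{proof}

\subsection{Elliptic Estimate}
\label{Sec:EllEst}

We measure the transformed field by
\[
\cM_\sigma[u]:=\Norm{M\nabla u}{X^\sigma}+\Norm{\nabla u}{Y^\sigma}.
\]
The next estimate, which involves no smallness assumption on $g_0$, is
proved in Appendix~\ref{Sec:App}.

\begin{Thm}
\label{Thm:EllEst}
Let $s>d/2$, $\sigma\ge0$, and $g_0\in\cU^s$. There are an open
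$H^{s,1}$--ball $\cB'\subset\cB$ about $g_0$ and a constant $C$ such that,
for all trigonometric polynomials $g\in\cB'$ and $\xi$, the solution of
\eqref{Eqn:Weak} with $\rho=\rho[g]$ satisfies
\[
\cM_\sigma[u]+\Norm{G(g)\xi}{\sigma}
\le C\big(\Norm{\xi}{\sigma,1}+\iota\Norm{g}{\sigma,1}\Norm{\xi}{s,1}\big).
\]
\end{Thm}

\subsection{Analyticity of the DNO}
\label{Sec:AnalDNO}

\begin{Thm}
\label{Thm:Sobolev}
Let $s>d/2$ be real. For $0\le\sigma\le s$ the map
$G:\cU^s\to\cL(H^{\sigma,1},H^\sigma)$ is holomorphic. For $\sigma>s$, each
point of $\cU^s$ has a neighborhood in $H^{s,1}$ on which
\[
\Norm{G(g)\xi}{\sigma}
\le C\big(\Norm{\xi}{\sigma,1}+\Norm{g}{\sigma,1}\Norm{\xi}{s,1}\big)
\qquad\text{whenever }g,\xi\in H^{\sigma,1}.
\]
\end{Thm}
\begin{proof}
Let $g\in\cB'\cap H^{\sigma,1}$ and $\xi\in H^{\sigma,1}$, and let
$g_N,\xi_N$ be their Fourier truncations. Then $g_N\in\cB'$ for large $N$,
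and $G(g_N)\xi_N\to G(g)\xi$ in $H^{0,-1/2}$ by Theorem~\ref{Thm:Energy}. By
Fatou's lemma, $G(g)\xi$ obeys the bound of Theorem~\ref{Thm:EllEst}. This
proves the second assertion. For $\sigma\le s$ it shows that $G$ is locally
bounded in $\cL(H^{\sigma,1},H^\sigma)$.

For trigonometric polynomials $\xi,\zeta$, the function
$\Angle{G(g)\xi,\zeta}$ is holomorphic by Theorem~\ref{Thm:Energy}. Cauchy's
inequalities then bound the Taylor coefficients of $G$ along any complex
line in the norm of $\cL(H^{\sigma,1},H^\sigma)$, so $G$ is holomorphic in
this norm along lines. A locally bounded map with this property is
holomorphic.
\end{proof}

For the remaining results $f\in\Lip$ is real, $L:=\Norm{\NK f}{\infty}>0$,
and $\cD_f$ and $R_f$ are given by \eqref{Eqn:Df} and \eqref{Eqn:Radius}.

\begin{Thm}
\label{Thm:Amplitude}
The map $\Eps\mapsto G(\Eps f)$ is holomorphic from $\cD_f$ to
$\cL(H^{0,1/2},H^{0,-1/2})$. If $f\in H^{s,1}$ with $s>d/2$, and
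$0\le\sigma\le s$, it is also holomorphic from $\cD_f$ to
$\cL(H^{\sigma,1},H^\sigma)$, and hence to $\cL(H^{\sigma+1},H^\sigma)$. In
that case, for every $B>1/R_f$ there is a constant $C$ such that
\[
\Norm{G_j(f)\xi}{\sigma}\le CB^j\Norm{\xi}{\sigma,1},\qquad j\ge0 .
\]
\end{Thm}
\begin{proof}
We have $Q(\Eps f)\subset\Eps[-L,L]$, and this segment lies in $\Sigma$ when
$\Eps L\in\Sigma$. So $\Eps f\in\cU$ for $\Eps\in\cD_f$, and
Theorems~\ref{Thm:Energy} and \ref{Thm:Sobolev} apply. The disk $|\Eps|<R_f$
lies in $\cD_f$, and Cauchy's inequality on $|\Eps|=1/B$ gives the bound.
\end{proof}

\begin{Rk}
The hypothesis $\NK f\in H^s$ cannot be weakened when $\sigma=s$. Recall
\cite{CS93} that $G_1(f)=-\NK\cdot f\NK-G_0fG_0$. Let $T(p)$ be the symbol
of $G_0$, let $e_q:=e^{iq\cdot\alpha}$, and fix $q$ with $k_q\ne0$. The
$p$--th Fourier coefficient of $e_{-q}G_1(f)e_q+e_qG_1(f)e_{-q}$ is
\[
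\big\{2|k_q|^2-T(q)\big(T(p+q)+T(p-q)\big)\big\}\hat f_p
=\big\{-2T(q)|k_p|+O(1)\big\}\hat f_p .
\]
So if $f\in H^s$ and $G_1(f)$ maps trigonometric polynomials into $H^s$,
then $f\in H^{s,1}$.
\end{Rk}

\section{Singularities of the Dirichlet--Neumann Operator}
\label{Sec:Sing}

We now show that Theorem~\ref{Thm:Amplitude} is sharp. On the slits, a local
form of the positivity in \eqref{Eqn:Positive} is contradicted by explicit
harmonic functions.

\subsection{A Localization Lemma}

\begin{Lemma}
\label{Lemma:Local}
Let $g\in\cU$ and let $\chi\ge0$ be smooth on $\T^d$. If $\xi_N$ is bounded
in $H^{0,1/2}$ and tends to zero in $L^2$, then
$\liminf_{N\to\infty}\Re\Angle{G(g)\xi_N,\chi\xi_N}\ge0$.
\end{Lemma}
\begin{proof}
Fix an admissible flattening, and let $u_N$ solve \eqref{Eqn:Weak} with
trace $\xi_N$, so that $\Norm{\nabla u_N}{L^2}\le C$. For
$0<\eta<\min\{1,h\}$ put
\[
\psi(\alpha,z):=\chi(\alpha)\min\{1,\ \eta\log^+(\eta/|z|)\}.
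\]
This function is nonnegative and Lipschitz, equals $\chi$ near $z=0$, and
vanishes for $z\le-\eta$. Also $|\nabla\psi|\le C\eta/|z|$, with $C$
independent of $\eta$. Taking $v=\psi u_N$ in \eqref{Eqn:Grho} and using
Lemma~\ref{Lemma:Coercive},
\[
\Re\Angle{G(g)\xi_N,\chi\xi_N}\ge\Re\int_S\bar u_N\,A\nabla u_N\cdot\nabla\psi
\ge-C\Norm{u_N\nabla\psi}{L^2}.
\]
Hardy's inequality,
$\Norm{(u_N-\xi_N)/z}{L^2}\le2\Norm{\partial_zu_N}{L^2}$, gives
$\Norm{u_N\nabla\psi}{L^2}\le C\eta+C_\eta\Norm{\xi_N}{0}$. Let $N\to\infty$
and then $\eta\to0$.
\end{proof}

\subsection{The Radius of Convergence}

\begin{Prop}
\label{Prop:NoLimit}
Let $f\in C^1(\T^d)$, and let $\Eps_j\in\cD_f$ converge to $\Eps_*$. Suppose
that either
\begin{itemize}
\item[(a)] $\Eps_*=it$ with $t$ real and $|t|L>1$, or
\item[(b)] $h<\infty$, the $\Eps_j$ are real, and $\min(h+\Eps_*f)=0$.
\end{itemize}
Then there is no $\sigma\in\R$ for which $G(\Eps_jf)$ converges in the norm
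of $\cL(H^{\sigma+1},H^\sigma)$.
\end{Prop}
\begin{proof}
Suppose that it converges. By the symmetry in \eqref{Eqn:Positive} it also
converges in $\cL(H^{-\sigma},H^{-\sigma-1})$. By interpolation it converges
in $\cL(H^{1/2},H^{-1/2})$, say to $G_*$.

\medskip\noindent\textbf{(a.) The slits.}
Choose $\alpha_0$ with $|\NK f(\alpha_0)|=L$. The function
$p\mapsto|K^Tp|+tK^Tp\cdot\NK f(\alpha_0)$ is continuous and positively
homogeneous on $\R^d$. At $p=-t\nabla_\alpha f(\alpha_0)$ it equals
$|t|L-t^2L^2<0$, so it is negative at some $p\in\Z^d$. Put $k:=k_p$, which
is nonzero. We can then choose a smooth $\chi\ge0$, supported near
$\alpha_0$, with
\[
I:=\int\chi\,\big(|k|+tk\cdot\NK f\big)<0 .
\]
The functions $\xi_N:=N^{-1/2}e^{iN(p\cdot\alpha+t|k|f)}$ have
$\Norm{\xi_N}{0}=N^{-1/2}$ and $\Norm{\xi_N}{1}\le CN^{1/2}$. Hence $\xi_N$
and $\chi\xi_N$ are bounded in $H^{1/2}$. Lemma~\ref{Lemma:Local} applies to
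each $G(\Eps_jf)$, and convergence in norm gives
\begin{equation}
\label{Eqn:LimPos}
\liminf_{N\to\infty}\Re\Angle{G_*\xi_N,\chi\xi_N}\ge0 .
\end{equation}

Now consider
\[
\varphi_N(\alpha,y):=N^{-1/2}e^{iNp\cdot\alpha}
\big(e^{N|k|y}+e^{-N|k|(y+2h)}\big),
\]
with the second term omitted if $h=\infty$. This function is harmonic, has
finite energy, and satisfies the bottom condition. So, for real
$\Eps\in\cD_f$,
\[
G(\Eps f)\big[\varphi_N(\cdot,\Eps f)\big]
=\big(\partial_y\varphi_N-\Eps\NK f\cdot\NK\varphi_N\big)\big|_{y=\Eps f}.
\]
The Dirichlet data and the right--hand side are entire functions of $\Eps$
with values in $C^1$ and $C^0$, respectively. The identity therefore holds
on the connected set $\cD_f$ and, in the limit, for $G_*$ at $\Eps=it$.
There it reads
\[
G_*(\xi_N+r_N)=N\big(|k|+tk\cdot\NK f\big)\xi_N+r_N',
\]
where $\Norm{r_N}{1}+\Norm{r_N'}{0}\le CN^{1/2}e^{-2N|k|h}$, and
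$r_N=r_N'=0$ if $h=\infty$. Hence $\Angle{G_*\xi_N,\chi\xi_N}\to I<0$,
contradicting \eqref{Eqn:LimPos}.

\medskip\noindent\textbf{(b.) Contact with the bottom.}
Let $h+\Eps_*f$ vanish at $\alpha_0$. This is a minimum of a $C^1$ function,
so $h+\Eps_*f=o(|\alpha-\alpha_0|)$. Fix a nonzero
$\psi\in C_c^\infty(\R^d)$ and, for small $\delta>0$, put
$\xi_\delta:=\delta^{(1-d)/2}\psi((\alpha-\alpha_0)/\delta)$. Then
$\Norm{\xi_\delta}{0}^2=O(\delta)$ and
$\Norm{\xi_\delta}{1}^2=O(\delta^{-1})$, so $\xi_\delta$ is bounded in
$H^{1/2}$. By convergence of Riemann sums,
\[
\sum_p|k_p|\,|(\hat\xi_\delta)_p|^2
=(2\pi)^{-2d}\delta^d\sum_p|K^T\delta p|\,|\hat\psi(\delta p)|^2
\longrightarrow c_0>0 .
\]
The solution $\varphi$ of Definition~\ref{Def:DNO} minimizes the energy
among functions with its trace. Comparing with the function $\xi_\delta$,
independent of $y$, and letting $j\to\infty$, we find
\begin{equation}
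\label{Eqn:Upper}
\Angle{G_*\xi_\delta,\xi_\delta}\le\int(h+\Eps_*f)|\NK\xi_\delta|^2
\longrightarrow0\qquad(\delta\to0).
\end{equation}
For a lower bound let $\ell_j:=\min(h+\Eps_jf)>0$. Apply \eqref{Eqn:Trace},
with depth $\ell_j$, to $\varphi(\alpha,z+\Eps_jf(\alpha))$ on
$-\ell_j<z<0$. Since $x\tanh(\ell x)\ge x-1/\ell$ for $x\ge0$, this gives
\[
(1+|\Eps_j|L)^2\Angle{G(\Eps_jf)\xi_\delta,\xi_\delta}
\ge\sum_p|k_p|\,|(\hat\xi_\delta)_p|^2-\ell_j^{-1}\Norm{\xi_\delta}{0}^2 .
\]
Let $\delta\to0$ and then $j\to\infty$. Convergence in norm yields
$\liminf_{\delta\to0}\Angle{G_*\xi_\delta,\xi_\delta}
\ge c_0(1+|\Eps_*|L)^{-2}$, contradicting \eqref{Eqn:Upper}.
\end{proof}

\begin{Thm}
\label{Thm:Radius}
Let $s>d/2$ be real, $f\in H^{s+1}(\T^d)$, and $0\le\sigma\le s$. In
$\cL(H^{\sigma+1},H^\sigma)$ the series \eqref{Eqn:Series} has radius of
convergence exactly
\[
R_f=\min\big\{1/\Norm{\NK f}{\infty},\ h/\Norm{f}{\infty}\big\}.
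\]
Moreover, $G(\Eps f)$ cannot be continued holomorphically across any point
of the slits $\{it\ |\ t\in\R,\ |t|L\ge1\}$, nor across a real boundary
point of $\cD_f$. In particular, if $h=\infty$ the slits are its natural
boundary.
\end{Thm}
\begin{proof}
Note that $f\in C^1(\T^d)$. A continuation across a point of a slit would
give a limit in norm at some nearby $it$ with $|t|L>1$. A continuation
across a real boundary point would give a limit in norm along the real axis.
Proposition~\ref{Prop:NoLimit} excludes both.

The radius is at least $R_f$ by Theorem~\ref{Thm:Amplitude}. Suppose that
the series converged in a larger disk. The intersection of this disk with
$\cD_f$ is star--shaped, so the sum would equal $G(\Eps f)$ there. If
$R_f=1/L$, the disk contains $i/L$. Otherwise it contains the two points
$\pm h/\Norm{f}{\infty}$, one of which is a real boundary point of $\cD_f$.
Either case contradicts the previous paragraph.
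\end{proof}

In finite depth we make no claim about the nonreal points on the vertical
edges of $\cD_f$. The theorem concerns operator norms, and the series may
converge in a larger disk for special data $\xi$.

\section{Summation of the Series}
\label{Sec:Sum}

Outside the disk of convergence, \eqref{Eqn:Series} is usually summed by
Pad\'e approximation \cite{NR03,NWZ24}, for which we know of no convergence
proof. Knowledge of $\cD_f$ provides an alternative which uses the same
coefficients and provably converges.

\subsection{Conformal Rearrangement}

The domain $\cD_f\ne\C$ is star--shaped and symmetric about the real axis.
Let $\Psi$ be the conformal map of the unit disk onto $\cD_f$ with
$\Psi(0)=0$ and $\Psi'(0)>0$. By symmetry its Taylor coefficients are real.
Define $\Gamma_j$ by
\begin{equation}
\label{Eqn:Rearranged}
G(\Psi(\omega)f)=\sum_{j=0}^\infty\Gamma_j\,\omega^j .
\end{equation}
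Then $\Gamma_0=G_0$, and for $j\ge1$ the operator $\Gamma_j$ is a real
linear combination of $G_1(f),\dots,G_j(f)$. If $h=\infty$ everything is
explicit:
\begin{gather*}
\Eps=\Psi(\omega)=\frac{2\omega}{L(1-\omega^2)},\qquad
\omega=\frac{\Eps L}{1+\sqrt{1+\Eps^2L^2}},\\
\Gamma_j=\sum_{\substack{m+2l=j\\ m\ge1,\ l\ge0}}\binom{m+l-1}{l}
\Big(\frac2L\Big)^mG_m(f),\qquad j\ge1 .
\end{gather*}
In particular, if $\Eps L=\tan\vartheta$ with $|\vartheta|<\pi/2$, then
$\omega=\tan(\vartheta/2)$. We define the \emph{energy norm} $\Norm{T}{*}$
as the least $C$ such that $|\Angle{T\xi,\zeta}|\le C|\xi|_*|\zeta|_*$ on
$H^{0,1/2}$.

\begin{Thm}
\label{Thm:Sum}
Let $f\in\Lip$ be real with $L>0$, let $\Eps\in\cD_f$, and let
$\omega=\Psi^{-1}(\Eps)$.
\begin{itemize}
\item[(i)] For every $N\ge0$,
\[
\Big\|G(\Eps f)-\sum_{j=0}^N\Gamma_j\omega^j\Big\|_*
\le\frac{2|\omega|^{N+1}}{1-|\omega|}.
\]
\item[(ii)] If $f\in H^{s,1}$ with $s>d/2$, the same difference is $O(r^N)$
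in $\cL(H^{s,1},H^s)$ for every $r>|\omega|$.
\item[(iii)] If $h=\infty$ then $\Norm{G_j(f)}{*}\le L^j$ for every $j\ge0$.
\end{itemize}
\end{Thm}
\begin{proof}
By Theorem~\ref{Thm:Amplitude}, the left side of \eqref{Eqn:Rearranged} is
holomorphic in the unit disk, and Cauchy's inequality gives (ii).

For real $\Eps$ the form $\Angle{G(\Eps f)\xi,\zeta}$ is Hermitian. So are
the forms of $G_j(f)$ and $\Gamma_j$, and their energy norms can therefore
be computed with $\zeta=\xi$. By \eqref{Eqn:Positive}, the function
$F(\omega):=\Angle{G(\Psi(\omega)f)\xi,\xi}$ has nonnegative real part in
the unit disk. It has real Taylor coefficients, and $F(0)=|\xi|_*^2$. The
Herglotz representation theorem then gives a positive measure $\mu$ on
$[0,\pi]$, of mass $|\xi|_*^2$, such that
\[
F(\omega)=\int\frac{1-\omega^2}{1-2\omega\cos\tau+\omega^2}\,d\mu(\tau)
=\int\Big(1+2\sum_{j\ge1}\omega^j\cos j\tau\Big)d\mu(\tau).
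\]
Hence $\Norm{\Gamma_j}{*}\le2$, which gives (i).

For (iii) put $x:=\Eps L$, so that $\sqrt{1+x^2}=(1+\omega^2)/(1-\omega^2)$.
The kernel above becomes
\[
\frac{1}{\sqrt{1+x^2}-x\cos\tau}
=\frac{\sqrt{1+x^2}+x\cos\tau}{1+x^2\sin^2\tau},
\]
and it suffices to show that its Taylor coefficients in $x$ lie in $[-1,1]$.
The coefficient of $x^{2m+1}$ is $(-1)^m\cos\tau\sin^{2m}\tau$. Write
$\sqrt{1-t}=1-\sum_{l\ge1}c_lt^l$, where $c_l>0$ and $\sum c_l=1$. The
coefficient of $x^{2m}$ is then
\[
(-1)^m\Big\{\sin^{2m}\tau-\sum_{l=1}^mc_l\sin^{2(m-l)}\tau\Big\},
\]
and the braces contain the difference of two numbers in $[0,1]$.
\end{proof}

\subsection{Two-- and Three--Dimensional Examples}

We apply these results to the deep--water test cases of \cite{NWZ24}. Our
statements concern the exact coefficients $G_j(f)$. We have not analyzed
discretization or roundoff errors.

The two--dimensional case has $K=(1,\sqrt2)^T$ and
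$f=\cos\alpha_1\sin\alpha_2$, so $L=\sqrt2$ and $R_f\approx0.707$. Of the
amplitudes tested there, $0.02$ and $0.5$ lie inside the disk of convergence
and $1$ lies outside. This agrees with the reported need for Pad\'e
summation at $\Eps=1$. At that amplitude \eqref{Eqn:Rearranged} converges,
with $\omega=\sqrt2/(1+\sqrt3)\approx0.518$.

In the three--dimensional case $K$ has rows $(1,0)$, $(0,-1)$, and
$(1/\sqrt2,1/\sqrt3)$, and $f=\cos\alpha_1+\cos\alpha_2+\sin\alpha_3$. Thus
\[
L^2=\big(1+1/\sqrt2\big)^2+\big(1+1/\sqrt3\big)^2,\qquad R_f\approx0.430 .
\]
The computations in \cite{NWZ24} place the edge of the disk between $0.16$
and $0.17$. By Theorem~\ref{Thm:Amplitude}, the divergence seen there is not
a property of the exact series. Those computations use an artificial
boundary at depth $a=1/2$, and their change of variables degenerates at
$|\Eps|=a/\Norm{f}{\infty}=1/6$. This suggests that the observed threshold
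comes from the position of that boundary.

\appendix

\section{Proof of the Elliptic Estimate}
\label{Sec:App}

\begin{proof}[Proof of Theorem~\ref{Thm:EllEst}]
Let $g\in\cB$ and $\xi$ be trigonometric polynomials, and let
$\rho=\rho[g]$. Constants $C$ may depend on $\sigma$ and on the objects
fixed in Lemma~\ref{Lemma:Regular}, but not on $g$ or $\xi$. Write
\[
W=(W',W_z):=\nabla u,\qquad\Phi=(\Phi',\Phi_z):=AW,
\]
where the subscript denotes the last component, and set
\[
\Theta:=\iota\,(1+\Norm{g}{\sigma,1}),\qquad
\cR:=\Norm{\xi}{\sigma,1}+\Theta\cM_s[u],\qquad
\cC:=\Norm{[M,A]W}{X^\sigma}.
\]
We shall prove that, for $g$ in a smaller ball,
\begin{equation}
\label{Eqn:Goal}
\cM_\sigma[u]+\Norm{G(g)\xi}{\sigma}\le C\cR .
\end{equation}
For $\sigma\le s$ we have $\Theta=0$, and this is the theorem. For
$\sigma>s$ the theorem follows by using the case $\sigma=s$ to bound
$\cM_s[u]$.

\medskip\noindent\textbf{(a.) Qualitative regularity.}
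All $\alpha$--derivatives of $A$ are bounded, so the translate
$A(\cdot+\gamma,\cdot)$ is a smooth function of $\gamma\in\R^d$ with values
in $L^\infty$. By uniqueness, translating $A$ and $\xi$ translates $u$.
Hence the translates of $W$ depend smoothly on $\gamma$ in $L^2(S)$, and
$W,\Phi\in X^\tau$ for every $\tau$. Step (d) then shows that
$W\in Y^\tau$ for every $\tau$, so all norms below are finite.

\medskip\noindent\textbf{(b.) The coefficients.}
Put $\mu_\tau(z):=\Norm{M\nabla(\rho-z)(\cdot,z)}{\tau}$. The function
$\nabla(\rho_*-z)$ is bounded, has finitely many Fourier modes, and vanishes
for $z<-a$. With \eqref{Eqn:Ext} this gives, for $\tau\in\{s,\sigma\}$,
\begin{equation}
\label{Eqn:RhoBound}
\Norm{\nabla\rho}{Y^\tau}+\Norm{\mu_\tau}{L^2}\le C(1+\Norm{g}{\tau,1}).
\end{equation}
By a \emph{coefficient} we mean a fixed polynomial in $P$, $J$, $1/J$, and
$1/A_{zz}$, where $A_{zz}$ is the last diagonal entry of $A$. Since
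$\Re J\ge c$, $\Re A_{zz}\ge\lambda$, and $|\nabla\rho|\le1/c$, each
coefficient can be written as $F(\nabla\rho)$ with $F$ a fixed smooth
function on $\C^{n+1}=\R^{2n+2}$. We use the Moser estimate
\cite[Chapter~13]{Taylor}: for smooth $F$ and $\tau>0$,
\[
\Norm{F(w)}{\tau}\le C(F,\tau,\Norm{w}{\infty})\,(1+\Norm{w}{\tau}).
\]
It shows that each coefficient $m$ has $\Norm{m}{Y^s}\le C$ and
$\iota\Norm{m}{Y^\sigma}\le C\Theta$. By \eqref{Eqn:Prod}, for almost every
$z$,
\begin{equation}
\label{Eqn:Mult}
\Norm{mw}{s}\le C\Norm{w}{s},\qquad
\Norm{mw}{\sigma}\le C\big(\Norm{w}{\sigma}+\Theta\Norm{w}{s}\big).
\end{equation}
Next, we have
\[
[M,m_1m_2]=[M,m_1]m_2+m_1[M,m_2],\qquad[M,J^{-1}]=-J^{-1}[M,J]J^{-1}.
\]
So each entry of $[M,A]$ is a finite sum of operators $m_1[M,m_0]m_2$, in
which $m_1,m_2$ are coefficients and $m_0$ is a component of
$\nabla(\rho-z)$. From \eqref{Eqn:CommM} and \eqref{Eqn:Mult}, for almost
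every $z$,
\[
\Norm{[M,A]W}{\sigma}\le C\mu_s\Norm{W}{\sigma}
+C(\iota\mu_\sigma+\Theta\mu_s)\Norm{W}{s}.
\]
Taking the $L^2$ norm in $z$ and using \eqref{Eqn:RhoBound},
\begin{equation}
\label{Eqn:CBound}
\cC\le C\Big(\int_{-h}^0\mu_s^2\,\Norm{W}{\sigma}^2\,dz\Big)^{1/2}+C\cR .
\end{equation}

\medskip\noindent\textbf{(c.) Energy estimates.}
Suppose that $U\in V$ has smooth trace $\psi$, that $\nabla U$ and a vector
field $H$ lie in every $X^\tau$, and that
$\int_S(A\nabla U+H)\cdot\nabla\bar v=0$ for all $v\in V_0$. We claim that
\begin{equation}
\label{Eqn:EnergySigma}
\Norm{\nabla U}{X^\sigma}\le C\big(\Norm{\psi}{\sigma,1/2}
+\Norm{H}{X^\sigma}+\Theta\Norm{\nabla U}{X^s}\big).
\end{equation}
For $\sigma=0$, take $v=U-E\psi$ and use Lemma~\ref{Lemma:Coercive}. For
$\sigma>0$, the function $\Lambda^\sigma U$ solves the same problem with
data $\Lambda^\sigma\psi$ and
$\Lambda^\sigma H+[\Lambda^\sigma,A]\nabla U$. (It is enough to test against
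$v$ with finitely many Fourier modes, as these are dense in $V_0$.) The case
$\sigma=0$ and \eqref{Eqn:CommL} give \eqref{Eqn:EnergySigma} with the extra
term $C\Norm{\nabla U}{X^{\sigma-\delta}}$ on the right. By interpolation
this term is at most
$\frac12\Norm{\nabla U}{X^\sigma}+C\Norm{\nabla U}{X^0}$. We absorb the
first part and bound the second by the case $\sigma=0$, which proves the
claim.

We apply \eqref{Eqn:EnergySigma} to $U=u$ with $H=0$, and to $U=Mu$ with
$H=[M,A]W$. Since $\Norm{M\xi}{\sigma,1/2}=\Norm{\xi}{\sigma,1}$, we obtain
\begin{equation}
\label{Eqn:TwoEnergies}
\Norm{W}{X^\sigma}\le C\cR,\qquad\Norm{MW}{X^\sigma}\le C(\cR+\cC).
\end{equation}
As $M\Phi=AMW+[M,A]W$, the bound \eqref{Eqn:Mult} also gives
$\Norm{M\Phi}{X^\sigma}\le C(\cR+\cC)$.

\medskip\noindent\textbf{(d.) Traces.}
Scalar functions on $(-h,0)$ satisfy
$\sup|w|^2\le C\Norm{w}{L^2}^2+2\Norm{w}{L^2}\Norm{\partial_zw}{L^2}$.
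Applying this to each Fourier mode and summing, we find for functions on $S$
that
\[
\Norm{w}{Y^\sigma}\le C\big(\Norm{Mw}{X^\sigma}
+\Norm{M^{-1}\partial_zw}{X^\sigma}\big).
\]
When the right side is finite, $w$ is continuous in $z$, up to $z=0$, with
values in $H^\sigma$. Now $\partial_zW'=\NK W_z$, and \eqref{Eqn:Weak} gives
$\partial_z\Phi_z=-\NK\cdot\Phi'$. Therefore
\[
\Norm{W'}{Y^\sigma}+\Norm{\Phi_z}{Y^\sigma}
\le C\big(\Norm{MW}{X^\sigma}+\Norm{M\Phi}{X^\sigma}\big).
\]
The remaining component is $W_z=(\Phi_z+P\cdot W')/A_{zz}$, which we
estimate by \eqref{Eqn:Mult}. Taking $v=\theta(z)e^{ip\cdot\alpha}$ in
\eqref{Eqn:Grho} and integrating by parts shows that
$G(g)\xi=\Phi_z(\cdot,0)$. Together with step (c), this gives
\begin{equation}
\label{Eqn:Almost}
\cM_\sigma[u]+\Norm{G(g)\xi}{\sigma}\le C(\cR+\cC).
\end{equation}

\medskip\noindent\textbf{(e.) Absorbing the commutator.}
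Let $\mu^0\in L^2(-h,0)$ be the function $\mu_s$ associated with
$\rho[g_0]$. Given $\eta>0$, choose $N_\eta$ so large that
$\max\{\mu^0-N_\eta,0\}$ has $L^2$ norm at most $\eta/2$. By
\eqref{Eqn:Ext}, $\Norm{\mu_s-\mu^0}{L^2}\le C\Norm{g-g_0}{s,1}$, which is
at most $\eta/2$ on a small ball $\cB'\subset\cB$ about $g_0$. For
$g\in\cB'$, then, $\mu_s$ is bounded by $N_\eta$ plus a function of $L^2$
norm at most $\eta$. By \eqref{Eqn:CBound} and the first bound in
\eqref{Eqn:TwoEnergies},
\[
\cC\le CN_\eta\Norm{W}{X^\sigma}+C\eta\Norm{W}{Y^\sigma}+C\cR
\le C(1+N_\eta)\cR+C\eta\,\cM_\sigma[u].
\]
The constants $C$ here and in \eqref{Eqn:Almost} do not depend on $\eta$. We
fix $\eta$ so small that the last term is absorbed by the left side of
\eqref{Eqn:Almost}. This proves \eqref{Eqn:Goal}.
\end{proof}

\end{document}
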